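# A short proof of entropy finiteness for Lagrangian self-shrinking tori

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen and Ma proved that the entropy takes finitely many values on branched Lagrangian self-shrinking tori in $\mathbb C^2$ of bounded area. We give a short proof that uses no bubble trees, no Fredholm theory and no Łojasiewicz inequality. It also shows that these tori never have branch points. We then recover their two other main results in stronger form. In particular, their piecewise Lagrangian mean curvature flow needs at most one jump.

## 1. Introduction

Write $\langle\cdot,\cdot\rangle$ for the real inner product on $\mathbb R^4=\mathbb C^2$ and $J$ for the complex structure. For a closed, possibly branched, surface $F:\Sigma\to\mathbb C^2$, let $\mu(F)$ be its area and put
$$
\mathcal F_{y,\tau}(F)=\frac1{4\pi\tau}\int_\Sigma e^{-|F-y|^2/4\tau}\,d\mu,\qquad \lambda(F)=\sup_{y\in\mathbb C^2,\ \tau>0}\mathcal F_{y,\tau}(F).
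$$
The number $\lambda(F)$ is the *entropy*. The surface is a *shrinker* if $H=-\frac12F^\perp$ away from its branch points. Let $\mathfrak X_\Lambda$ be the set of branched conformal Lagrangian shrinking tori of area at most $\Lambda$.

**Theorem 1** (Chen–Ma [3, Theorem 1.1]). *For every $\Lambda$, the set $\lambda(\mathfrak X_\Lambda)$ is finite.*

### Previous work

The only proof I know is that of [3], which rests on the compactness paper [2]. Chen and Ma also prove two further results in [3].

- For area at most $32\pi+\epsilon$, the tori are unbranched and embedded, have bounded curvature, and form a compact set (their Theorem 1.2). They leave open whether branch points occur at larger area.
- Every immersed Lagrangian torus starts a piecewise Lagrangian mean curvature flow that, after at most $|\lambda(\mathfrak X_\Lambda)|$ jumps, avoids compact type I singularities of area at most $\Lambda$ (their Theorem 1.3).

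### What is new

Like Chen and Ma, we deduce Theorem 1 from compactness and analyticity. Both halves are replaced by short direct arguments, given in full in §§2–4.

| Issue | In [2, 3] | Here |
|---|---|---|
| Branch points | Carried throughout, with a removable singularity argument | Shown not to exist, by Liouville's theorem |
| Compactness | Bubble trees, a second bubbling theorem for degenerating conformal structures, and nonexistence of branched Lagrangian shrinking spheres | One rescaling and Stokes' theorem on a cylinder |
| Reduction to finite dimensions | The coupled Hessian is computed and proved symmetric and Fredholm of index zero | Fourier truncation |
| Constancy of critical values | A Łojasiewicz–Simon inequality, derived from Łojasiewicz's inequality | Sard's theorem and a short elimination argument |

The proof of Theorem 1 uses no result of [2] or [3]. Besides basic analysis, it uses estimates for the flat Laplacian, the analytic implicit function theorem, Sard's theorem and Huisken's monotonicity formula.

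The following two strengthenings are, to my knowledge, also new. They are not needed for Theorem 1.

**Theorem 2.** *For every $\Lambda$, the elements of $\mathfrak X_\Lambda$ are immersions with nowhere vanishing mean curvature. Up to reparametrization they form a $C^\infty$-compact set, so their second fundamental forms are uniformly bounded. For some $\epsilon>0$, all elements of $\mathfrak X_{32\pi+\epsilon}$ are embedded.*

The last sentence is due to [3]. We prove it without the results of Lamm and Schätzle used there.

**Theorem 3.** *Let $F$ be a Lagrangian immersion of a closed connected oriented surface into $\mathbb C^2$, and let $\delta>0$. There is a piecewise Lagrangian mean curvature flow from $F$, with tolerance $\delta$ and at most one jump, that preserves the Maslov class and whose final singularity has no compact model.*

The terms are defined in §6. There is no restriction on the genus or on the area of the model.

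## 2. The equations, and the absence of branch points

Regard a conformal torus as a smooth map $F:\mathbb C\to\mathbb C^2$ that is periodic under a lattice $\Gamma$. Write $z=x_1+ix_2$ and let $\Delta$ be the flat Laplacian. The conformal and Lagrangian conditions are
$$
|\partial_1F|=|\partial_2F|=:\rho,\qquad \langle\partial_1F,\partial_2F\rangle=\langle J\partial_1F,\partial_2F\rangle=0. \tag{1}
$$
Put
$$
\alpha=\tfrac12\langle JF,dF\rangle=a_1\,dx_1+a_2\,dx_2,\qquad w=e^{-|F|^2/4}.
$$
The form $\alpha$ is smooth everywhere and vanishes at every branch point.

Where $\rho>0$, the vectors $J\partial_jF/\rho$ are an orthonormal normal frame. So $-\frac12F^\perp=\rho^{-2}\sum_j a_jJ\partial_jF$, while $H=\rho^{-2}\Delta F$. The shrinker equation is therefore
$$
\Delta F=a_1J\partial_1F+a_2J\partial_2F, \tag{2}
$$
and by continuity this also holds at branch points.

Every smooth solution of (1) and (2) satisfies
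$$
d\alpha=0,\qquad d(w*\alpha)=0,\qquad \Delta|F|^2=4\rho^2-4|\alpha|^2. \tag{3}
$$
The first identity is the Lagrangian condition. The second follows from
$$
\partial_1a_1+\partial_2a_2=\tfrac12\langle JF,\Delta F\rangle=\tfrac12\sum_ja_j\langle F,\partial_jF\rangle=-\sum_ja_j\,\partial_j\log w .
$$
The third follows from $\langle F,J\partial_jF\rangle=-2a_j$. These identities are well known; see [1, 2]. On a torus, integrating the third gives
$$
\int_{\mathbb C/\Gamma}|\alpha|^2\,dx=\mu(F). \tag{4}
$$

**Lemma 4.** *If $F$ is a nonconstant, smooth, $\Gamma$-periodic solution of (1) and (2), then $\alpha$ has no zeros. Hence $F$ is an immersion and $H\ne0$ everywhere.*

*Proof.* We use a periodic form of the Carleman–Bers–Vekua similarity principle. Let $\phi=a_1-ia_2$. By (3),
$$
2\partial_{\bar z}\phi=\partial_1a_1+\partial_2a_2=-\sum_j a_j\,\partial_j\log w .
$$
So $\partial_{\bar z}\phi=q\phi$ for a bounded measurable periodic function $q$. Let $m$ be the mean of $q$. Solve $\Delta v=4(q-m)$ on the torus and put $\psi=\partial_zv$. Then $\psi\in W^{1,p}$ for all finite $p$, so $\psi$ is continuous, and $\partial_{\bar z}\psi=q-m$.

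The function
$$
\phi\,\exp(-\psi-m\bar z+\bar mz)
$$
is weakly holomorphic on $\mathbb C$, hence entire. It is bounded, because $\phi$ and $\psi$ are periodic and $\bar mz-m\bar z$ is purely imaginary. By Liouville's theorem it is constant, and by (4) the constant is not zero. ∎

We may now use Huisken's monotonicity formula [10]. For a mean curvature flow $F_t$ of closed immersed surfaces, with $\tau=T-t>0$, it states that
$$
\frac d{dt}\mathcal F_{y,T-t}(F_t)=-\frac1{4\pi\tau}\int\Big|H+\frac{(F_t-y)^\perp}{2\tau}\Big|^2e^{-|F_t-y|^2/4\tau}\,d\mu. \tag{5}
$$
The first assertion of the next lemma is standard; compare [4, Lemma 7.10].

**Lemma 5.** *A closed connected immersed shrinking surface $F$ satisfies $\lambda(F)=\mathcal F_{0,1}(F)$ and $|F|\le 2+\mu(F)$.*

*Proof.* Up to reparametrization, $\sqrt{-t}\,F$ is a mean curvature flow. Apply (5) between the times $-c^2$ and $-1$. This gives
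$$
\mathcal F_{y,\tau}(F)\le\mathcal F_{y,\tau+c^2-1}(cF)=\mathcal F_{y/c,\;1+(\tau-1)/c^2}(F)\qquad(c\ge1). \tag{6}
$$
Letting $c\to\infty$ proves the first assertion.

Now let $r\in[\min|F|,\max|F|]$ and choose $y$ in the image of $F$ with $|y|=r$. Take $c=2$ and let $\tau\to0$. The left side of (6) tends to the number of preimages of $y$, so
$$
1\le\mathcal F_{y/2,\,3/4}(F)\le\frac1{3\pi}\int e^{-(|F|-r/2)^2/3}\,d\mu .
$$
Integrating in $r$ gives $\max|F|-\min|F|\le\frac2{\sqrt{3\pi}}\,\mu(F)\le\mu(F)$.

At a minimum of $|F|$ we have $F=F^\perp$ and $0\le\Delta_\Sigma|F|^2=4-|F^\perp|^2$. Hence $\min|F|\le2$. ∎

## 3. Compactness

We normalize the gradient of the map and leave the lattice free. Concentration of energy and degeneration of the conformal structure then both make the lattice unbounded, and one argument excludes this.

**Proposition 6.** *Let $F_n\in\mathfrak X_\Lambda$ have lattices $\Gamma_n$. After passing to a subsequence and making complex affine changes of $z$, there are bases of $\Gamma_n$ converging to a basis of a lattice $\Gamma$, and $F_n$ converges in $C^\infty_{\rm loc}(\mathbb C)$ to a $\Gamma$-periodic $F\in\mathfrak X_\Lambda$.*

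*Proof.* Translate and scale $z$ so that $\max\rho_n=\rho_n(0)=1$. Rotate so that a shortest nonzero vector of $\Gamma_n$ is a real number $\ell_n>0$. Complete it to a basis $\ell_n,\ b_n+ih_n$ with $|b_n|\le\ell_n/2$ and $h_n>0$. Since $\ell_n$ is shortest, $h_n\ge\frac{\sqrt3}2\ell_n$.

By Lemmas 4 and 5 and the normalization, $F_n$ and $DF_n$ are uniformly bounded on $\mathbb C$. The right side of (2) is a polynomial in $F$ and $DF$. Interior $W^{2,p}$ and Schauder estimates therefore bound every derivative of $F_n$ uniformly. A subsequence converges in $C^\infty_{\rm loc}$ to a bounded solution $F$ of (1) and (2) with $\rho(0)=1$.

Since $F_n(\ell_n)=F_n(0)$ and $|\partial_1F_n(0)|=1$, Taylor's formula gives $\ell_n\le C\ell_n^2$. So $\ell_n\ge1/C$. If $h_n$ is bounded, the bases subconverge to a basis of a lattice $\Gamma$. Then $F$ is $\Gamma$-periodic, has area at most $\Lambda$, and is an immersion by Lemma 4, as required.

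Suppose instead that, along a subsequence, $h_n\to\infty$ and $\ell_n\to\ell\in(0,\infty]$. The rectangle $|x_1|<\ell_n/2$, $|x_2|<h_n/2$ is a fundamental domain of $\Gamma_n$. By (4) and Fatou's lemma, the form $\alpha$ of the limit satisfies
$$
\int_{|x_1|<\ell/2}|\alpha|^2\,dx\le\Lambda .
$$
Put $\beta=w*\alpha$, so that $|\beta|\le|\alpha|$. If $\ell<\infty$, both forms descend to the cylinder $Z=\mathbb C/\ell\mathbb Z$. If $\ell=\infty$, pull them back by $z\mapsto e^{iz}$ to $Z=\mathbb C/2\pi\mathbb Z$; this preserves $*$ and the $L^2$ norm of $1$-forms. In either case, by (3), $\alpha$ and $\beta$ are closed square-integrable forms on a flat cylinder $Z$.

By Fubini and Cauchy–Schwarz, there are horizontal circles $C_k^\pm$ tending to the two ends of $Z$ with $\int_{C_k^\pm}|\alpha|\to0$. So the periods of $\alpha$ and $\beta$ around $Z$ vanish. In particular $\alpha=d\theta$ for a function $\theta$ on $Z$. On each of these circles $C$ we have $\int_C\beta=0$, hence
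$$
\Big|\int_C\theta\beta\Big|\le(\operatorname{osc}_C\theta)\int_C|\beta|\le\Big(\int_C|\alpha|\Big)^2 .
$$
Apply Stokes' theorem to $\theta\beta$ between $C_k^-$ and $C_k^+$, and let $k\to\infty$. We obtain
$$
\int_Zw|\alpha|^2=\int_Z\alpha\wedge\beta=0 .
$$
Thus $\alpha=0$. By (2), $F$ is a bounded harmonic function on $\mathbb C$, hence constant. This contradicts $\rho(0)=1$. ∎

## 4. Proof of Theorem 1

We need a classical fact about analytic functions of finitely many variables; see [15]. For completeness we prove it, by the classical method of elimination.

**Lemma 7.** *Let $f$ be real analytic near $0\in\mathbb R^m$, and let $x_n\to0$ be critical points of $f$. Then $f(x_n)=f(0)$ for all large $n$.*

*Proof.* We first prove the following by induction on $m$.

> Let $Z$ be the common zero set of functions $h_1,\dots,h_k$ holomorphic near the origin of $\mathbb C\times\mathbb C^m$. Suppose $Z$ contains points $(t_n,z_n)\to0$ with $t_n\neq0$. Then, given $\epsilon>0$, for every sufficiently small $t\ne0$ there is a point $(t,z)\in Z$ with $|z|<\epsilon$.

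Discard the $h_j$ that vanish identically. If none remain, there is nothing to prove. Divide each remaining one by the highest possible power of $t$, which does not change $Z\cap\{t\ne0\}$. Now $h_1(0,\cdot)\not\equiv0$, while $h_1(0,0)=\lim h_1(t_n,z_n)=0$. For $m=0$ this is impossible, which settles that case.

For $m\ge1$, choose unitary coordinates $z=(z',\zeta)$ and a small $r<\epsilon/2$ such that $\zeta=0$ is the only zero of $h_1(0,0,\zeta)$ in $|\zeta|\le r$. Let $d$ be its order. By Rouché's theorem, for small $(t,z')$ the function $h_1(t,z',\cdot)$ has exactly $d$ zeros $\zeta_1,\dots,\zeta_d$ in $|\zeta|<r$, counted with multiplicity. Consider the polynomial in an auxiliary variable $s$
$$
R(s)=\prod_{l=1}^d\ \sum_j s^jh_j(t,z',\zeta_l).
$$
The power sums of its $d$ factors are
$$
\frac1{2\pi i}\oint_{|\zeta|=r}\Big(\sum_js^jh_j\Big)^p\,\frac{\partial_\zeta h_1}{h_1}\,d\zeta .
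$$
By Newton's identities, the coefficients of $R$ are therefore holomorphic in $(t,z')$. They all vanish exactly when one factor is the zero polynomial, that is, when $(t,z',\zeta)\in Z$ for some $|\zeta|<r$. In particular they vanish at $(t_n,z_n')$ for large $n$. The induction hypothesis, applied to these coefficients with $\epsilon/2$, completes the step.

Now extend $f$ holomorphically and consider the functions $t-f(z)+f(0),\ \partial_1f,\dots,\partial_mf$. If $f(x_n)\ne f(0)$ infinitely often, the statement just proved shows that the critical values of $f$ fill a punctured disc in $\mathbb C$. This contradicts Sard's theorem. ∎

Reducing a variational problem to this lemma is an idea of Fučík, Nečas, Souček and Souček [7]. We carry out the reduction by Fourier truncation, a device familiar from [5].

*Proof of Theorem 1.* Suppose $F_n\in\mathfrak X_\Lambda$ have pairwise distinct entropies. Apply Proposition 6, and use the convergent bases to identify all the tori with $\mathbb T=\mathbb R^2/\mathbb Z^2$. We obtain shrinkers $u_n\to u_*$ in $C^\infty(\mathbb T)$ that are conformal for constant metrics $g_n\to g_*$.

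Let $W^k=W^{k,2}(\mathbb T,\mathbb R^4)$. For $u\in W^3$ and a positive definite symmetric $2\times2$ matrix $g$, define, as in [3],
$$
E(u,g)=\frac12\int_{\mathbb T}e^{-|u|^2/4}\,g^{jk}\langle\partial_ju,\partial_ku\rangle\sqrt{\det g}\;dx .
$$
Its Euler–Lagrange equation in $u$ is
$$
\Delta_gu=Q(u,g):=\tfrac12g^{jk}\langle u,\partial_ju\rangle\,\partial_ku-\tfrac14g^{jk}\langle\partial_ju,\partial_ku\rangle\,u. \tag{7}
$$
Since $W^{2,2}(\mathbb T)$ is a Banach algebra, $E$ is analytic, and $Q$ is analytic with values in $W^2$.

*Each $(u_n,g_n)$ is a critical point of $E$.* In conformal coordinates $Q=\frac12\rho^2(F^\top-F)=-\frac12\rho^2F^\perp$, so (7) is the shrinker equation. Moreover, $E(u_n,g)\ge\int e^{-|u_n|^2/4}d\mu$ for every $g$, by the arithmetic–geometric mean inequality, with equality at $g=g_n$. This gives criticality in $g$. With Lemma 5 it also gives $E(u_n,g_n)=4\pi\lambda(F_n)$.

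*The low frequencies determine the high ones.* Let $P$ be the projection onto the Fourier modes $e^{2\pi ik\cdot x}$ with $|k|>N$. Write $u=\xi+v$ with $v=Pu$, so that $\xi$ lies in a finite-dimensional space. Every solution of (7) satisfies
$$
\Delta_gv-PQ(\xi+v,g)=0. \tag{8}
$$
The left side is an analytic function of $(\xi,v,g)$ with values in $PW^1$. Its derivative in $v\in PW^3$ at $(u_*,g_*)$ is
$$
\Delta_{g_*}\big(\mathrm{Id}-\Delta_{g_*}^{-1}P\,D_uQ(u_*,g_*)\big).
$$
The operator $D_uQ(u_*,g_*):W^3\to W^2$ is bounded and does not depend on $N$. By Fourier series, $\Delta_{g_*}:PW^3\to PW^1$ is an isomorphism, and $\Delta_{g_*}^{-1}P:W^2\to W^3$ has norm at most $C/N$. Fix $N$ large. Then the derivative is an isomorphism, by the Neumann series.

By the analytic implicit function theorem [6, §15], the solutions of (8) near $(u_*,g_*)$ form the graph of an analytic map $v=v(\xi,g)$. Thus
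$$
f(\xi,g)=E\big(\xi+v(\xi,g),\,g\big)
$$
is an analytic function of finitely many variables. For large $n$ we have $u_n=\xi_n+v(\xi_n,g_n)$. By the chain rule, $(\xi_n,g_n)$ is a critical point of $f$, with value $4\pi\lambda(F_n)$. These points converge to $(\xi_*,g_*)$, so by Lemma 7 the values are eventually constant. This is a contradiction. ∎

## 5. Proof of Theorem 2

Lemma 4 and Proposition 6 give everything except embeddedness. For that we examine the equality case of the Li–Yau inequality [12], in the form given by Simon [13].

Let $p$ have $k\ge1$ preimages under $F\in\mathfrak X_\Lambda$, and let $X=(F-p)/|F-p|^2$. Away from these preimages,
$$
\operatorname{div}_\Sigma X^\top=2|X^\perp|^2+\langle H,X^\perp\rangle .
$$
Integrate outside small discs around the preimages, and shrink the discs. The integral of the left side tends to $-2\pi k$. By (2) and (4), $\mu(F)=\int|H|^2d\mu$. Completing the square therefore gives
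$$
\mu(F)=16\pi k+\int|H+4X^\perp|^2\,d\mu .
$$

Suppose the last integral vanishes. Pairing $H=-4X^\perp$ with $J\,dF$ gives
$$
|F-p|^2\alpha=4\langle J(F-p),dF\rangle .
$$
The right side is closed, so $d|F-p|^2\wedge\alpha=0$. Since $\alpha$ has no zeros, $|F-p|$ is constant along the integral curves of $\ker\alpha$. Then $F\equiv p$ along such a curve through a preimage of $p$, which is impossible for an immersion.

Hence $\mu(F)>16\pi k$, and every element of $\mathfrak X_{32\pi}$ is embedded. If there were non-embedded $F_n\in\mathfrak X_{32\pi+1/n}$, a subsequence would converge smoothly to an element of $\mathfrak X_{32\pi}$. This contradicts the $C^1$-openness of embeddings. ∎

## 6. Proof of Theorem 3

Mean curvature flow of closed surfaces preserves the Lagrangian condition [14]. Following [3], a *piecewise Lagrangian mean curvature flow* with tolerance $\delta$ is a finite sequence of smooth Lagrangian flows on consecutive time intervals, such that each jump from $F^-$ to $F^+$ satisfies
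$$
\mu(F^+)=\mu(F^-),\qquad\lambda(F^+)<\lambda(F^-),\qquad\|F^+-F^-\|_{C^0}\le\delta\sqrt{\mu(F^-)} .
$$
A flow with singular time $T$ has a *compact model* if there are times $t_j\uparrow T$, a point $q$ and diffeomorphisms $\varphi_j$ of $\Sigma$ such that
$$
\widetilde F_j=(T-t_j)^{-1/2}(F_{t_j}\circ\varphi_j-q)
$$
converges smoothly to an immersed shrinker. This includes the type I singularities modelled by compact shrinkers in [3, §5].

Theorem 3 implies Theorem 1.3 of [3], whose bound counts jumps, as in its proof. If the first singularity has no model in $\mathfrak X_\Lambda$, make no jump. Otherwise make one, and note that $1\le|\lambda(\mathfrak X_\Lambda)|<\infty$ by Theorem 1.

### A conserved quantity

For a vector field $V$ along a Lagrangian immersion $F$, put $V^\flat=\langle V,J\,dF\rangle$. This identifies normal fields isometrically with $1$-forms, and $V^\flat$ is exact when $V$ is constant. We have $\alpha=-\frac12F^\flat$.

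The form $\eta=H^\flat$ is the differential of the circle-valued Lagrangian angle [9]. Its cohomology class, which is the Maslov class up to normalization, is therefore locally constant in the $C^1$ topology. In a family of Lagrangian immersions with velocity $V$ we have $\dot\alpha=-V^\flat+\frac12d\langle JF,V\rangle$. Thus
$$
[\dot\alpha]=-[V^\flat],\qquad[\dot\eta]=0. \tag{9}
$$
For the flow, these relations and their link with shrinkers appear in [8]. Define
$$
I(F)=\int_\Sigma\alpha\wedge\eta .
$$
By (9), $I$ is unchanged by translations and by mean curvature flow. Also $I(cF)=c^2I(F)$, and $|I|$ is invariant under reparametrization. If there is a compact model, then $|I(\widetilde F_j)|=|I(F_0)|/(T-t_j)$ converges, which forces $I(F_0)=0$. Hence:

$$
\text{A flow with } I\ne0 \text{ has no compact model.} \tag{10}
$$

It remains to make $I$ nonzero while lowering the entropy. The instability used below is due to Li and Zhang [11], and the passage to entropy follows Colding and Minicozzi [4]. We give a direct proof based on (9).

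**Lemma 8.** *Every closed connected oriented immersed Lagrangian shrinker $F$ is a smooth limit of Lagrangian immersions $\widehat F$ with $I(\widehat F)\ne0$ and $\lambda(\widehat F)<\lambda(F)$.*

*Proof.* **The variation.** Here $\eta=\alpha\not\equiv0$, so $I(F)=0$, and $w*\eta$ is closed by (3). Let $\beta=w*\eta+du$ minimize $\int w|\beta|^2d\mu$ in its cohomology class. Then $\beta$ and $w*\beta$ are closed, and
$$
\int w\langle\beta,\eta\rangle\,d\mu=0,\qquad\int\eta\wedge\beta=\int w|\eta|^2d\mu>0 .
$$
By Weinstein's neighbourhood theorem [16], $F$ extends to a symplectic immersion of a neighbourhood of the zero section of $T^*\Sigma$. The graphs of small multiples of $\beta$ give Lagrangian immersions $F_s$ with $F_0=F$, whose velocity $V$ satisfies $V^\flat=\beta$ at $s=0$. By (9), $\frac d{ds}I(F_s)=\int\eta\wedge\beta>0$ at $s=0$. So $I(F_s)\ne0$ for small $s\ne0$.

**A strict local maximum.** Put $G(s,y,\tau)=\mathcal F_{y,\tau}(F_s)$ and $S=H+(F_s-y)^\perp/2\tau$. Let $d\nu$ be the Gaussian measure whose total mass is $G$. Varying $y$ or $\tau$ amounts to translating or dilating the surface. The first variation formula therefore gives
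$$
\partial_sG=-\int\langle S,V\rangle\,d\nu,\qquad D_{(y,\tau)}G\,(e,h)=\int\Big\langle S,\ e+\frac h{2\tau}(F_s-y)\Big\rangle d\nu .
$$
At $p_0=(0,0,1)$ we have $S=0$. So $p_0$ is a critical point, and to find the Hessian there we need only differentiate $S$.

The form $S^\flat$ is closed, with class $[\eta]-[\alpha]/\tau$. By (9), its derivatives at $p_0$ in $s$, $y$ and $\tau$ have classes $[\beta]$, $0$ and $[\eta]$. Since $w*\beta$ is closed, $\int\langle\sigma,\beta\rangle\,d\nu$ depends only on the class of a closed form $\sigma$. Therefore, at $p_0$,
$$
G_{ss}=-\int|\beta|^2d\nu<0,\qquad G_{sy}=0,\qquad G_{s\tau}=0 .
$$

The derivative of $S$ in the direction $(e,h)$ is $-\frac12(e^\perp+hF^\perp)$. Since $e^\flat$ is exact and $w*\eta$ is closed, $e^\perp$ and $F^\perp$ are orthogonal in $L^2(\nu)$. So the Hessian in $(y,\tau)$ is
$$
-\frac12\int|e^\perp|^2d\nu-\frac{h^2}4\int|F^\perp|^2d\nu .
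$$
This is negative definite, because $e^\perp=e$ where $\langle F,e\rangle$ is largest and $F^\perp=F$ where $|F|$ is largest. Hence $p_0$ is a strict local maximum of $G$, with value $\lambda(F)$.

**Other centres and scales.** Suppose $G(0,y,\tau)=\lambda(F)$. Then equality holds in (6), so $S=0$ by (5). This says $y^\perp=(1-\tau)F^\perp$, and the orthogonality above forces $(y,\tau)=(0,1)$.

On the set $\tau\ge\frac12$, we have $G\to0$ as $|y|+\tau\to\infty$, uniformly for small $s$. Compactness and the strict local maximum now give
$$
\sup_{y,\ \tau\ge1/2}G(s,y,\tau)<\lambda(F)\qquad\text{for all small }s\ne0 .
$$

Run mean curvature flow from $F_s$ for time $\frac12$, and dilate the result by $\sqrt2$ to get $\widehat F_s$. By (5), $\lambda(\widehat F_s)$ is at most the supremum above. Also $I(\widehat F_s)=2I(F_s)\ne0$. For $s=0$ this procedure returns $F$, up to a diffeomorphism. By continuous dependence on initial data, $\widehat F_s$ is defined for small $s$ and, after undoing that fixed diffeomorphism, tends smoothly to $F$. ∎

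*Proof of Theorem 3.* Run the flow from $F$. If it has no compact model, we are done. Otherwise let $\widetilde F_j\to\overline F$, where $\overline F$ is a Lagrangian shrinker. Entropy is invariant under translation and scaling, and it is nonincreasing along the flow by (5). So for every $j$,
$$
\lambda(F_{t_j})\ge\lim_{k\to\infty}\mathcal F_{0,1}(\widetilde F_k)=\lambda(\overline F).
$$
Take $\widehat F$ close to $\overline F$ from Lemma 8, and at time $t_j$ jump to
$$
F^+=q+\kappa\sqrt{T-t_j}\;\widehat F\circ\varphi_j^{-1},\qquad\kappa=\sqrt{\mu(\widetilde F_j)/\mu(\widehat F)} .
$$
The area is unchanged, and $\lambda(F^+)=\lambda(\widehat F)<\lambda(F_{t_j})$.

If $j$ is large and $\widehat F$ is close enough to $\overline F$, then $\kappa\widehat F$ and $\widetilde F_j$ are both as $C^1$-close to $\overline F$ as we wish. They then have the same Maslov class, and
$$
\frac{\|F^+-F_{t_j}\|_{C^0}}{\sqrt{\mu(F_{t_j})}}=\frac{\|\kappa\widehat F-\widetilde F_j\|_{C^0}}{\sqrt{\mu(\widetilde F_j)}}\le\delta .
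$$
The Maslov class is also constant along each smooth piece, by (9). Finally $I(F^+)\ne0$, so by (10) the flow from $F^+$ has no compact model. ∎
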